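\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cs}[1]{{\rm cs}(#1)}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\OO}{{\bf O}}

\begin{document}

\begin{center}
{\huge Coprime factorizations of class size sets and direct products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\noindent{\small Abstract. Suppose that the set of conjugacy class sizes of a finite group $G$ is a product of pairwise coprime sets, and that the divisibility graph of each factor is disconnected or a single vertex. We show that $G$ is the corresponding direct product.}

\section{Introduction}

Every group considered here is finite. We write $\cs G$ for the set of conjugacy class sizes of $G$. The symbols $\Omega$, $\Omega_i$ and $\Delta$ stand for finite sets of positive integers that contain $1$. We put $\Omega \times \Delta = \{ab \mid a \in \Omega,\ b \in \Delta\}$, and we call $\Omega$ and $\Delta$ coprime if each member of one is coprime to each member of the other. The divisibility graph $D(\Omega)$ has vertex set $\Omega \setminus \{1\}$, and two vertices are adjacent when one divides the other.

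Clearly $\cs{A \times B} = \cs A \times \cs B$. Gorshkov \cite[Question 0.1]{Gor} asks for which sets the converse holds: when does $\cs G = \Omega \times \Delta$ force $G = A \times B$ with $\cs A = \Omega$ and $\cs B = \Delta$?

Results of this kind go back to A.~R.~Camina \cite{Cam}, who treated $\{1,p^a\} \times \{1,q^b\}$ for distinct primes $p$ and $q$. Beltr\'an and Felipe \cite{BF} treated $\{1,m\} \times \{1,n\}$ for coprime $m$ and $n$, and Casolo and Tombari \cite{CT} allowed any number of two-element factors. Shao and Jiang \cite{SJ} handled the coprime product $\{1,m_1,m_2\} \times \{1,n\}$, where neither $m_i$ divides the other. Gorshkov \cite{Gor} extended this to every coprime product $\Omega \times \{1,n\}$ with $D(\Omega)$ disconnected. A related criterion, stated in terms of the prime graph, is due to Sotomayor \cite{Sot}. In the other direction, A.~R.~Camina and R.~D.~Camina \cite{CC1} found a nonnilpotent group with class sizes $\{1,5\} \times \{1,2,4\}$.

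In the product theorems just listed, at most one factor has more than two elements. We remove this restriction.

\begin{maintheorem}
Let $\Omega_1, \dots, \Omega_k$ be pairwise coprime, and suppose that each $D(\Omega_i)$ is either disconnected or a single vertex. If $\cs G = \Omega_1 \times \dots \times \Omega_k$, then $G = A_1 \times \dots \times A_k$, where $\cs{A_i} = \Omega_i$ for every $i$.
\end{maintheorem}

In particular, a coprime factorization of $\cs G$ comes from a direct product whenever no factor contains two numbers greater than $1$ with one dividing the other. No solvability is assumed. The theorems of Gorshkov and of Casolo and Tombari are used in the proof, as is the classification of finite simple groups.

Under a stronger condition on one factor, we need no information at all about the other.

\begin{theorem} \label{one sided}
Let $\pi$ be a set of primes, and let $\Omega$ be the set of $\pi$-parts of the class sizes of $G$. Suppose that two coprime class sizes of $G$ are vertices in different components of $D(\Omega)$. Then $G = \OO_\pi(G) \times \OO_{\pi'}(G)$.
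\end{theorem}

For instance, this applies when $\cs G = \cs F \times \Delta$, where $F$ is a Frobenius group and $\Delta$ is any set coprime to $\cs F$.

At the end of the paper we construct a group with class sizes $\{1,81,135\} \times \{1,2,4,8\}$ that does not decompose accordingly. Hence the condition in the Main Theorem cannot be dropped for even one factor, and the word ``coprime'' cannot be dropped from Theorem \ref{one sided}. We do not answer Gorshkov's question for all pairs of sets. Apart from Theorem \ref{one sided}, we leave open the case in which some factor has a connected graph with at least two vertices, and we do not consider factors that share a prime.

The proofs turn on whether some noncentral $q$-element, with $q$ outside $\pi$, has a class size that is a $\pi$-number. We call such a prime $q$ exceptional. In Section \ref{no exc} we show that $G$ decomposes when there is no exceptional prime. In Section \ref{exc} we study what an exceptional prime forces, and we show that none exists in the situation of either theorem.

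\section{Conjugacy class sizes}

If $m$ is a positive integer and $\pi$ is a set of primes, then $m_\pi$ is the $\pi$-part of $m$. An element is primary if its order is a prime power. If $N \lhd G$ and $x \in G$, then both $|N:\C_N(x)|$ and the class size of $xN$ in $G/N$ divide $|x^G|$. Also, if a prime $p$ divides no class size of $G$, then $G$ has a central Sylow $p$-subgroup. These facts can be found in Section 2 of \cite{CC2}, and the next lemma is equally standard.

\begin{lemma} \label{basic}
Let $x, y \in G$.
\begin{enumerate}
\item If $x$ and $y$ commute and have coprime orders, then $\C_G(xy) = \C_G(x) \cap \C_G(y)$, and so $|x^G|$ and $|y^G|$ divide $|(xy)^G|$.
\item If the prime $p$ does not divide $|x^G|$, then $x$ commutes with a conjugate of each $p$-element of $G$.
\item If $|x^G|$ and $|y^G|$ are coprime and $x$ commutes with a conjugate of $y$, then all conjugates of $x$ commute with all conjugates of $y$.
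\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both $x$ and $y$ are powers of $xy$. In (2), $\C_G(x)$ contains a Sylow $p$-subgroup of $G$. In (3), we have $G = \C_G(x)\C_G(y)$, so $G$ acts transitively by conjugation on the pairs $(x',y')$ with $x' \in x^G$ and $y' \in y^G$.
\end{proof}

We quote four results.

\begin{theorem}[Gorshkov {\cite[Theorem 0.2]{Gor}}] \label{gor}
Suppose that $D(\Omega)$ is disconnected, that $n > 1$ is coprime to every member of $\Omega$, and that $\cs G = \Omega \times \{1,n\}$. Then $G = A \times B$ with $\cs A = \Omega$ and $\cs B = \{1,n\}$.
\end{theorem}

\begin{theorem}[Casolo and Tombari \cite{CT}; see also the introduction of \cite{Zhou}] \label{ct}
If $n_1, \dots, n_k$ are pairwise coprime and $\cs G = \{1,n_1\} \times \dots \times \{1,n_k\}$, then $G$ is nilpotent.
\end{theorem}

\begin{theorem}[Fein, Kantor and Schacher \cite{FKS}] \label{fks}
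If $H < G$, then some primary element of $G$ lies in no conjugate of $H$.
\end{theorem}

\begin{theorem}[Dolfi, Guralnick, Praeger and Spiga \cite{DGPS}] \label{dgps}
If $G$ acts nontrivially and irreducibly on a finite vector space, then the orbit sizes of any two nonzero vectors have a common prime divisor.
\end{theorem}

Our direct products will come from the following criterion. When $\pi$ is a single prime, it is due to Liu, Wang and Wei \cite{LWW}, who also use Theorem \ref{fks}. The general case may be known, and we include a proof.

\begin{lemma} \label{split}
Suppose that $|x^G|$ is a $\pi'$-number for every primary $\pi'$-element $x \in G$. Then $G = \OO_\pi(G) \times \OO_{\pi'}(G)$.
\end{lemma}

\begin{proof}
We first show that $G$ is $\pi$-separable. The hypothesis passes to normal subgroups and to quotients. So suppose that it holds in a nonabelian simple group $S$ whose order has prime divisors in both $\pi$ and $\pi'$.

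Assume that for some prime $r$ there is an $r$-element $u \in S$ such that $\C_S(u)$ is an $r$-group. If $r \notin \pi$, then $|u^S|$ is divisible by a prime in $\pi$, which is not allowed. If $r \in \pi$, then a nontrivial primary $\pi'$-element commutes with a conjugate of $u$ by Lemma \ref{basic}(2), which is also impossible. Hence there is no such $u$.

This rules out the groups of Lie type, where we can take $u$ to be a regular unipotent element (see \cite[Section 5.1]{Car}). It also rules out the sporadic groups and the Tits group. In each of these, an element whose order is the largest prime divisor of $|S|$ generates its own centralizer \cite{Atlas}.

We are left with $S = {\rm Alt}(n)$ for $n \ge 6$. Let $x$ be a product of $j \ge 1$ disjoint $p$-cycles, where $p$ is an odd prime. Its class in ${\rm Sym}(n)$ has the even size $\binom{n}{pj}\,(pj)!/(p^j j!)$. If this class splits in $S$, then $|\C_S(x)|$ is odd. In both cases $|x^S|$ is even. If $2 \in \pi$, we could choose $p \in \pi'$, contrary to the hypothesis. Thus $2 \notin \pi$.

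Now take a permutation whose cycle lengths are the terms of the binary expansion of $n$. If it is odd, replace its longest cycle by two cycles of half the length. We obtain a $2$-element $u \in S$ in which at most one cycle length is repeated, and that length occurs at most three times. The odd part of $|\C_S(u)|$ is therefore $1$ or $3$. Since $9$ divides $|S|$, every odd prime divisor of $|S|$ divides $|u^S|$. This contradicts the hypothesis, so $G$ is $\pi$-separable.

Let $B = \OO_{\pi'}(G)$ and $N = \OO_\pi(G/B)$. If $x$ is a primary $\pi'$-element of $G/B$, then $|N:\C_N(x)|$ is both a $\pi$-number and a $\pi'$-number, so $x$ centralizes $N$. By the Hall--Higman lemma, $x = 1$. Hence $B$ is a Hall $\pi'$-subgroup of $G$, and it has a complement $A$.

Let $b \in B$ be primary. Since $|b^G|$ is a $\pi'$-number, the Schur--Zassenhaus theorem shows that $\C_G(b)$ contains a complement for $B$ in $G$, and that this complement is conjugate to $A$ under $B$. So $b$ lies in a $B$-conjugate of $\C_B(A)$. Theorem \ref{fks} now gives $\C_B(A) = B$, and $G = A \times B$.
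\end{proof}

The last lemma of this section is an averaging argument.

\begin{lemma} \label{average}
Let $I$ be an abelian normal $q$-subgroup of $G$. Let $z$ be a $q$-element that centralizes $I$, and suppose that $q$ does not divide $|z^G|$. Let $H$ be the stabilizer of the coset $zI$ under conjugation. Then $H = \C_G(z')$ for some $z' \in zI$.
\end{lemma}

\begin{proof}
The subgroup $J = \langle z \rangle I$ is an abelian $q$-group normalized by $H$. Since $\C_G(z) \le H$, the size $d$ of the $H$-orbit of $z$ is prime to $q$. The product of the elements in this orbit lies in $z^d I$ and is centralized by $H$. Its unique $d$th root $z'$ in $J$ lies in $zI$ and is also centralized by $H$. Conversely, $\C_G(z')$ stabilizes $z'I = zI$.
\end{proof}

\section{No exceptional primes} \label{no exc}

The remaining arguments take place in the following setting.

\medskip
{\bf Hypothesis 1.} Let $\pi$ be a set of primes. For $x \in G$, write $\alpha(x) = |x^G|_\pi$, and let $\Omega = \{\alpha(x) \mid x \in G\}$. Assume that at least two components of $D(\Omega)$ contain class sizes of $G$.

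\medskip
If $\alpha(x) > 1$, the \emph{color} of $x$ is the component of $D(\Omega)$ that contains $\alpha(x)$. We say that $x$ is \emph{pure} if $|x^G|$ is a $\pi$-number. The primary parts of a pure element are pure. If the element is noncentral, then some primary part is noncentral and has the same color. Thus Hypothesis 1 provides two pure primary elements of different colors.

A prime $q$ is \emph{exceptional} if $q \notin \pi$ and $G$ has a noncentral pure $q$-element.

\begin{lemma} \label{color}
Assume Hypothesis 1.
\begin{enumerate}
\item Two elements of coprime orders and different colors do not commute.
\item Let $y_1$ and $y_2$ have different colors. Suppose, for $i = 1, 2$, that $x$ and $y_i$ have coprime orders and that $x$ commutes with a conjugate of $y_i$. Then $\alpha(x) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ and $y$ commute and have coprime orders, then $\alpha(x)$ and $\alpha(y)$ both divide $\alpha(xy) \in \Omega$, by Lemma \ref{basic}(1). This proves (1). In (2), if $\alpha(x) > 1$, then $x$ would have the color of $y_1$ and also that of $y_2$.
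\end{proof}

\begin{theorem} \label{no exceptional}
Assume Hypothesis 1, and suppose that no prime is exceptional. Then $G = \OO_\pi(G) \times \OO_{\pi'}(G)$.
\end{theorem}

\begin{proof}
Let $y_1$ and $y_2$ be pure primary elements of different colors. As no prime is exceptional, they are $\pi$-elements. Let $x$ be a primary $\pi'$-element. By Lemma \ref{basic}(2), $x$ commutes with a conjugate of each $y_i$, and so $\alpha(x) = 1$ by Lemma \ref{color}(2). Now apply Lemma \ref{split}.
\end{proof}

\section{An exceptional prime} \label{exc}

We turn to the other case.

\medskip
{\bf Hypothesis 2.} Assume Hypothesis 1, and let $q$ be an exceptional prime. Let $X$ be the set of pure $q$-elements of $G$, and let $C = \C_G(X)$.

\medskip
The set $X$ is a union of classes, so $C \lhd G$. Our first lemma shows that many elements lie in $C$.

\begin{lemma} \label{structure}
Assume Hypothesis 2.
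\begin{enumerate}
\item $X$ contains elements of two different colors.
\item If a $q'$-element $x$ commutes with a conjugate of each member of $X$, then $\alpha(x) = 1$ and $x \in C$.
\item If $r \notin \pi \cup \{q\}$ is a prime and $x$ is an $r$-element, then $\alpha(x) = 1$ and $x \in C$.
\item Every pure element has the same class size as some member of $X$.
\item For at least two primes $p \in \pi$, there is a $p$-element outside $C$. The class size of any such element is divisible by $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1 \in X$ be noncentral, and let $z_2$ be a pure primary element of another color. By Lemma \ref{basic}(2), $z_2$ commutes with a conjugate of $z_1$. Lemma \ref{color}(1) then shows that $z_2$ is a $q$-element. This proves (1).

If $x$ is as in (2), then $\alpha(x) = 1$ by (1) and Lemma \ref{color}(2). So $|x^G|$ is coprime to the class size of each member of $X$, and $x \in C$ by Lemma \ref{basic}(3).

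In (3), the prime $r$ divides the class size of no member of $X$. Hence (3) follows from (2) and Lemma \ref{basic}(2).

The same two facts show that if $x$ is a $q'$-element with class size prime to $q$, then $\alpha(x) = 1$ and $x \in C$. In particular, the $q'$-part of a pure element is central, which gives (4).

Finally, $|z_1^G|$ and $|z_2^G|$ are $\pi$-numbers dividing $|G:C|$, and neither divides the other. So at least two primes $p \in \pi$ divide $|G:C|$, and for each of them there is a $p$-element outside $C$. By the previous paragraph, its class size is divisible by $q$.
\end{proof}

We can now show that $q$ does not belong to a second set of primes satisfying Hypothesis 1.

\begin{lemma} \label{two disconnected}
Assume Hypothesis 2. Let $\sigma$ be a set of primes disjoint from $\pi$, and suppose that Hypothesis 1 also holds with $\sigma$ in place of $\pi$. Then $q \notin \sigma$.
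\end{lemma}

\begin{proof}
Consider the primes $r \notin \sigma$ for which some $r$-element $x$ has $|x^G|_\sigma > 1$. If no prime is exceptional for $\sigma$, there is no such $r$, by Theorem \ref{no exceptional}. If some prime is exceptional for $\sigma$, it is the only possible $r$, by Lemma \ref{structure}(3). However, if $q \in \sigma$, then Lemma \ref{structure}(5), applied to $\pi$, gives two such primes.
\end{proof}

Next we show that $q$ does not come from a two-element factor. The idea is to split off all the other primes first.

\begin{lemma} \label{one vertex}
Assume Hypothesis 2. Let $n > 1$ be a $\pi'$-number, and let $\sigma$ be the set of its prime divisors. Suppose that the set of $(\pi \cup \sigma)$-parts of the class sizes of $G$ is $\Omega \times \{1,n\}$. Then $q \notin \sigma$.
\end{lemma}

\begin{proof}
Suppose that $q \in \sigma$. Let $c$ be an $r$-element, where $r \notin \pi \cup \sigma$ is a prime. By Lemma \ref{structure}(3), $\alpha(c) = 1$ and $c \in C$. We claim that $|c^G|_\sigma = 1$.

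If not, then $|c^G|_\sigma = n$. By Lemma \ref{structure}(5), there is a $p$-element $a \notin C$ with $p \in \pi$. Since $\alpha(c) = 1$, we may replace $a$ by a conjugate and assume that $a$ commutes with $c$. Now $|c^G|$ divides $|(ac)^G|$, so both numbers have $\sigma$-part $n$. It follows that $\C_G(ac) = \C_G(a) \cap \C_G(c)$ contains a Sylow $q$-subgroup $Q$ of $\C_G(c)$.

Because $c \in C$, we have $X \subseteq \C_G(c)$. Each member of $X$ therefore has a conjugate in $Q$, and that conjugate commutes with $a$. Lemma \ref{structure}(2) gives $a \in C$. This contradiction proves the claim.

We may now apply Lemma \ref{split} to $\pi \cup \sigma$. We obtain $G = H \times K$, where $H$ is a Hall $(\pi \cup \sigma)$-subgroup, and so $\cs H = \Omega \times \{1,n\}$. By Theorem \ref{gor}, $H = A \times B$ with $\cs A = \Omega$ and $\cs B = \{1,n\}$. As $q$ divides no class size of $A$, the Sylow $q$-subgroup of $A$ is central. Thus every $q$-element of $G$ has class size $1$ or $n$, and $q$ is not exceptional, a contradiction.
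\end{proof}

This is enough for the Main Theorem.

\begin{proof}[Proof of the Main Theorem]
We use induction on $k$, the case $k = 1$ being trivial. Let $\pi_i$ be the set of primes that divide members of $\Omega_i$. Then $\Omega_i$ is the set of $\pi_i$-parts of the class sizes of $G$, and $\Omega_i \subseteq \cs G$.

If every $D(\Omega_i)$ is a single vertex, then $G$ is nilpotent by Theorem \ref{ct}. We take $A_i = \OO_{\pi_i}(G)$ for $i < k$, and we let $A_k$ be the product of the remaining Sylow subgroups.

So we may assume that $D(\Omega_1)$ is disconnected. Then Hypothesis 1 holds with $\pi = \pi_1$. Suppose that $q$ is exceptional. By Lemma \ref{structure}(5), $q$ divides a class size, so $q \in \pi_j$ for some $j > 1$. This contradicts Lemma \ref{two disconnected} if $D(\Omega_j)$ is disconnected, and it contradicts Lemma \ref{one vertex} if $D(\Omega_j)$ is a single vertex.

Hence no prime is exceptional. By Theorem \ref{no exceptional}, $G = A_1 \times B$, where $A_1 = \OO_\pi(G)$ and $B = \OO_{\pi'}(G)$. Comparing $\pi$-parts and $\pi'$-parts, we see that $\cs{A_1} = \Omega_1$ and $\cs B = \Omega_2 \times \dots \times \Omega_k$. The inductive hypothesis, applied to $B$, completes the proof.
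\end{proof}

For Theorem \ref{one sided} we know nothing about the $\pi'$-parts of the class sizes, so we argue inside the subgroup generated by $X$.

\begin{lemma} \label{not coprime}
Assume Hypothesis 2. If $z_1, z_2 \in X$ have different colors, then $|z_1^G|$ and $|z_2^G|$ are not coprime.
\end{lemma}

\begin{proof}
Write $M_i = \langle z_i^G \rangle$, and choose a counterexample with $|M_1||M_2|$ as small as possible. By Lemma \ref{basic}(2) and (3), $[M_1,M_2] = 1$. Thus $M_1 \cap M_2$ is central in $M_1M_2$. Let $I$ be its Sylow $q$-subgroup, and note that $I \lhd G$.

By Lemma \ref{average}, the stabilizer of $z_1I$ is $\C_G(z')$ for some $z' \in z_1I$. This $z'$ is a $q$-element of $M_1$, and $|(z')^G|$ divides $|z_1^G|$. We show that $z'$ is central in $G$.

Let $h \in \C_G(z'z_2)$. Then
\[
u = (z')^{-1}(z')^h = z_2\,(z_2^h)^{-1} \in M_1 \cap M_2 .
\]
Since $u$ commutes with $z'$ and $z'u$ is a $q$-element, we have $u \in I$. So $h$ stabilizes $z'I = z_1I$. Therefore $h$ centralizes $z'$, and hence also $z_2$. It follows that $\alpha(z')$ and $\alpha(z_2)$ both divide $\alpha(z'z_2)$. If $z'$ were noncentral, it would have the color of $z_1$ and the color of $z_2$. We conclude that $z' \in \Z(G)$.

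Now $z_1(z')^{-1}$ is a member of $X$ that lies in $I$ and has the same class size as $z_1$. Our minimal choice forces $M_1 = I$. By symmetry, $M_2 = I$.

Since $z_1 \in I$, all of $G$ stabilizes the coset $z_1[I,G]$. By Lemma \ref{average}, this coset contains an element $z'' \in \Z(G)$. Then $z_1(z'')^{-1}$ lies in $[I,G]$ and has the same class size as $z_1$, so minimality gives $I = [I,G]$.

Let $I/N$ be a chief factor of $G$. As $I = [I,G]$, the group $G$ acts nontrivially and irreducibly on the vector space $I/N$. Each $z_i$ has normal closure $I$, so the vectors $z_1N$ and $z_2N$ are nonzero. Their orbit sizes divide $|z_1^G|$ and $|z_2^G|$, and so they are coprime. This contradicts Theorem \ref{dgps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one sided}]
Hypothesis 1 holds. If some prime were exceptional, then by Lemma \ref{structure}(4) the two given class sizes would be class sizes of members of $X$, contrary to Lemma \ref{not coprime}. The result now follows from Theorem \ref{no exceptional}.
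\end{proof}

\begin{corollary}
Let $F$ be a Frobenius group, and let $\Delta$ be coprime to $\cs F$. If $\cs G = \cs F \times \Delta$, then $G = A \times B$ with $\cs A = \cs F$ and $\cs B = \Delta$.
\end{corollary}

\begin{proof}
Let $K$ be the kernel of $F$ and $H$ a complement. The nontrivial class sizes of $F$ are $|H||x^K|$ for $1 \ne x \in K$ and $|K||h^H|$ for $1 \ne h \in H$. Numbers of the first kind are divisible by $|H|$ and not by $|K|$, and the reverse holds for the second kind. So no edge of $D(\cs F)$ joins the two kinds. Since $K$ and $H$ have nontrivial centers, the coprime numbers $|H|$ and $|K|$ both lie in $\cs F$. Apply Theorem \ref{one sided}, with $\pi$ the set of prime divisors of $|F|$.
\end{proof}

We close with the example announced in the Introduction, which shows that exceptional primes do occur.

\begin{theorem}
There is a group $G$ with $\cs G = \{1,81,135\} \times \{1,2,4,8\}$ that is not a direct product of two groups having these sets of class sizes.
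\end{theorem}

\begin{proof}
Let $E = R\langle f \rangle$ be dihedral of order $8$, where $R$ is cyclic of order $4$ and $f$ is an involution. Let $Q = \langle e_1 \rangle \times \langle e_2 \rangle \times E$, where $e_1$ and $e_2$ have order $2$. Then $Q/R$ is elementary abelian of order $8$. Let $\lambda_0$ be its linear character with $\lambda_0(e_1) = -1$ and $\lambda_0(e_2) = \lambda_0(f) = 1$.

For each of the seven nonprincipal linear characters $\lambda$ of $Q/R$, let $V_\lambda$ be cyclic, of order $5$ if $\lambda = \lambda_0$ and of order $3$ otherwise. Let $u \in Q$ act on $V_\lambda$ by $v \mapsto v^{\lambda(u)}$. Put $V = \prod_\lambda V_\lambda$ and $G = V \rtimes Q$.

Every element of $G$ is conjugate to some $uv$ with $u \in Q$ and $v \in \C_V(u)$, and
\[
|(uv)^G| = |V:\C_V(u)| \cdot |Q:\C_Q(u) \cap \C_Q(v)| .
\]
The first factor is $1$ if $u \in R$. Otherwise $u$ inverts exactly four of the groups $V_\lambda$, so this factor is $81$ if $\lambda_0(u) = 1$ and $135$ if $\lambda_0(u) = -1$. The second factor divides $8$, because $\C_Q(u) \cap \C_Q(v)$ contains $R$ when $u \in R$ and contains $\langle u \rangle \Z(E)$ when $u \notin R$.

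As $v$ runs through $\C_V(u)$, the subgroup $\C_Q(v)$ runs through all subgroups of $Q$ that contain $\langle u \rangle R$. Thus $u = 1$ yields the class sizes $1$, $2$, $4$ and $8$. The central elements $e_2$ and $e_1$ of $Q$ yield $81 \cdot 2^i$ and $135 \cdot 2^i$ for $0 \le i \le 2$. Finally, $u = f$ and $u = e_1f$, with $\C_Q(v) = \langle u \rangle R$, yield $81 \cdot 8$ and $135 \cdot 8$. So $\cs G$ is as stated.

Suppose that $G = A \times B$ with $\cs A = \{1,81,135\}$ and $\cs B = \{1,2,4,8\}$. Then $A$ has a central Sylow $2$-subgroup, so the class size of every $2$-element of $G$ is a power of $2$. This is a contradiction, since $|e_2^G| = 81$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} A. Beltr\'an and M. J. Felipe, Some class size conditions implying solvability of finite groups, J. Group Theory 9 (2006), 787--797.

\bibitem{Cam} A. R. Camina, Arithmetical conditions on the conjugacy class numbers of a finite group, J. London Math. Soc. (2) 5 (1972), 127--132.

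\bibitem{CC1} A. R. Camina and R. D. Camina, Recognising nilpotent groups, J. Algebra 300 (2006), 16--24.

\bibitem{CC2} A. R. Camina and R. D. Camina, The influence of conjugacy class sizes on the structure of finite groups: a survey, Asian-Eur. J. Math. 4 (2011), 559--588.

\bibitem{Car} R. W. Carter, Finite Groups of Lie Type: Conjugacy Classes and Complex Characters, Wiley, 1985.

\bibitem{CT} C. Casolo and E. M. Tombari, Conjugacy class sizes of certain direct products, Bull. Aust. Math. Soc. 85 (2012), 217--231.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of Finite Groups, Clarendon Press, 1985.

\bibitem{DGPS} S. Dolfi, R. Guralnick, C. E. Praeger and P. Spiga, Coprime subdegrees for primitive permutation groups and completely reducible linear groups, Israel J. Math. 195 (2013), 745--772.

\bibitem{FKS} B. Fein, W. M. Kantor and M. Schacher, Relative Brauer groups II, J. Reine Angew. Math. 328 (1981), 39--57.

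\bibitem{Gor} I. Gorshkov, Structure of finite groups with restrictions on the set of conjugacy classes sizes, arXiv:2206.09547.

\bibitem{LWW} X. Liu, Y. Wang and H. Wei, Notes on the length of conjugacy classes of finite groups, J. Pure Appl. Algebra 196 (2005), 111--117.

\bibitem{SJ} C. Shao and Q. Jiang, Determining group structure by set of conjugacy class sizes, Comm. Algebra 48 (2020), 1626--1631.

\bibitem{Sot} V. Sotomayor, Finite groups whose prime graph on class sizes is a block square, Comm. Algebra 50 (2022).

\bibitem{Zhou} W. Zhou, On groups with the same set of conjugacy class sizes as nilpotent groups, arXiv:2501.13362.

\end{thebibliography}

\end{document}
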